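\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\one}{\mathbf{1}}

\title{Global complexification in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every real analytic function definable in one of the o-minimal structures $\RR_{\an^*}$, $\RR_{\G}$, $\RR_{\an,\exp}$ and $\RR_{\an^*,\exp}$ has a holomorphic continuation definable in the same structure, uniformly in parameters. We also show that this fails in $\RR_{\G,\exp}$, by means of an explicit function of two variables.
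\end{abstract}

\maketitle

\section{Introduction}

Many applications of o-minimality pass through the complex numbers. One shows that a holomorphic function of interest is definable on a suitable domain, and then applies the tame complex analysis of Peterzil and Starchenko \cite{PSt}. The structures used for this purpose are generated by real functions, however, and they need not contain the holomorphic continuations of their real analytic functions. The structure $\RR_{\exp}$, for instance, does not (Bianconi \cite{Bi}).

Following Kaiser \cite{Ka}, we say that an o-minimal expansion of the real field has \textbf{global complexification} if every definable real analytic function on an open set $U\subseteq\RR^n$ is the restriction of a definable holomorphic function on an open set $V\subseteq\CC^n$ containing $U$. It has \textbf{parametric global complexification} if, for every definable family of real analytic functions $f_u:U_u\to\RR$, such continuations can be chosen to form a definable family.

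Kaiser \cite{Ka} proved that $\RR_{\an}$ has parametric global complexification. For $\RR_{\an,\exp}$ he settled the case of a single function of one variable, whose domains of continuation are studied by Wilkie \cite{Wi} and by Kaiser and Speissegger \cite{KS}. In several variables, Opris \cite{Op} proved complexification for the subclass of restricted log-exp-analytic functions, and he records the general case as unsolved. Binyamini, Carmon and Novikov \cite{BCN} factor the functions of $\RR_{\an,\exp}$ piecewise through holomorphic functions; the problem here is to continue a function across the boundaries of such pieces.

Van den Dries and Speissegger constructed two other expansions of $\RR_{\an}$: the structure $\RR_{\an^*}$ of convergent generalized power series \cite{DS1} and the structure $\RR_{\G}$ of multisummable series \cite{DS2}. Their expansions by $\exp$ are o-minimal and define the real zeta function and the real Gamma function, respectively. Padgett and Speissegger \cite{PS} proved that the \emph{generators} of $\RR_{\an^*}$ and $\RR_{\G}$ have definable continuations on explicit sectors, as a first step towards the corresponding statement for all definable functions. (For one-variable germs in $\RR_{\an^*}$, see also Dembner \cite{De}.) We decide the question for all of these structures.

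\begin{theorem}\label{main}
The structures $\RR_{\an^*}$, $\RR_{\G}$, $\RR_{\an,\exp}$ and $\RR_{\an^*,\exp}$ have parametric global complexification.
\end{theorem}

The remaining structure $\RR_{\G,\exp}$ behaves differently.

\begin{theorem}\label{counter}
\begin{enumerate}
\item The real analytic function
\[
\Theta:\RR^2\to\RR,\qquad \Theta(u,t):=\int_0^1\frac{e^{-u^2\sigma}}{1+t^2\sigma}\,d\sigma,
\]
is definable in $\RR_{\G,\exp}$, but none of its holomorphic continuations to a neighbourhood of $\RR^2$ is.
\item Let $U\subseteq\RR^n$ be open, and let $f:U\to\RR$ be real analytic and definable in $\RR_{\G,\exp}$. There is a definable, relatively closed $Y\subseteq U$ with $\dim Y<n$ such that the restriction of $f$ to $U\setminus Y$ has a definable holomorphic continuation. If $n=1$, we can take $Y=\emptyset$.
\end{enumerate}
\end{theorem}

At a generic point, one can continue a definable function by continuing each symbol in a term that describes it. The difficulty lies at the other points, where the function is analytic although the terms are not. We show in Theorem \ref{local} that the germs at all points can be rewritten, uniformly, as series in which the variables occur analytically and all singular behaviour is confined to the coefficients. Unlike those in \cite{PS}, the resulting complex domains are not explicit. We do not treat the classes $\G^*$ and $\mathcal Q$ also mentioned in \cite{PS}.

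The paper is organized as follows. In Section \ref{setup}, we state Theorem \ref{local} and deduce Theorem \ref{main} from it. In Section \ref{germs}, we reduce Theorem \ref{local} to families of germs in one variable. We prove it for convergent series, with or without $\exp$, in Section \ref{convergent}, and for multisummable series in Section \ref{multi}. Section \ref{optimal} contains the proof of Theorem \ref{counter}.

\section{Definable holomorphic continuations}\label{setup}

Throughout, $\A$ is one of the classes $\mathbf{an}$, $\mathbf{an}^*$ and $\G$. We write $\A_{m,n}$ for its ring of germs at the origin of $[0,\infty)^m\times\RR^n$, in the \textbf{generalized} variables $x$ and the \textbf{standard} variables $y$, and we set $\A_m:=\A_{m,0}$. Thus $\mathbf{an}_{m,n}$ consists of the convergent power series, and $\mathbf{an}^*_{m,n}$ of the absolutely convergent series $\sum a_{\alpha,\beta}x^\alpha y^\beta$, where $\beta\in\NN^n$ and $\alpha$ ranges over a product of well-ordered subsets of $[0,\infty)$. The class $\G$ is recalled in Section \ref{multi}.

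In each case, $\A_{m,n}$ consists of the sums of the \textbf{mixed series}
\begin{equation}\label{mixed}
F(x,y)=\sum_{\beta\in\NN^n}F_\beta(x)y^\beta,\qquad \|F_\beta\|\le C^{|\beta|+1},
\end{equation}
where all $F_\beta$ belong to one of the normed spaces defining $\A_m$. (The norm is a weighted $\ell^1$-norm for $\mathbf{an}$ and $\mathbf{an}^*$, and a norm $\|\cdot\|_\tau$ for $\G$.)

Set $\mathbb A:=[0,\infty)$ and $\Lambda:=\RR$ if $\A=\mathbf{an}^*$, and $\mathbb A:=\NN$ and $\Lambda:=\mathbb Q$ otherwise. The structure $\RR_{\A}$ is o-minimal and polynomially bounded, with field of exponents $\Lambda$. A germ in $\A_{m,n}$ is \textbf{normal} if it equals $x^\alpha U$ with $\alpha\in\mathbb A^m$, $U\in\A_{m,n}$ and $U(0)>0$. A function $\varphi$ of $l$ variables is \textbf{locally in $\A$} if, for all $p\in\RR^l$ and $\iota\in\{-1,0,1\}^l$ for which this makes sense, $\varphi(p_1+\iota_1x_1,\dots,p_l+\iota_lx_l)$ agrees with a germ in $\A_l$ for small positive $x_i$.

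The three classes are generalized quasianalytic classes in the sense of Rolin and Servi. We use the following of their properties; see \cite[Section 1.2]{RS} and \cite{DS1,DS2}.

\begin{fact}\label{basic}
\begin{enumerate}
\item The algebra $\A_{m,n}$ contains the convergent power series, is contained in $\A_{m+n}$ and is closed under monomial division. Its germs have representatives definable in $\RR_{\A}$.
\item If $F\in\A_{l,k}$, if $g_1,\dots,g_l,h_1,\dots,h_k\in\A_{m,n}$ vanish at $0$, and if the $g_i$ are normal, then $F(g,h)\in\A_{m,n}$.
\item Each $F\in\A_{m+1}$ has an expansion $\sum_\alpha F_\alpha(x)s^\alpha$ in its last variable. Here $\alpha$ ranges over a well-ordered subset of $\mathbb A$, and the $F_\alpha\in\A_m$ are defined on a common box. For fixed $x$ in this box, $F(x,\cdot)$ belongs to $\A_1$; it is zero if all $F_\alpha(x)$ vanish, and is asymptotic to the first nonzero term otherwise. For each $\alpha$ there are $\gamma>0$ and $H\in\A_{m+1}$ such that
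\[
F=F_{<\alpha}+s^\alpha(F_\alpha+s^\gamma H),\qquad\text{where } F_{<\alpha}:=\sum_{\alpha'<\alpha}F_{\alpha'}s^{\alpha'}\in\A_{m+1}.
\]
\item The primitive functions of $\RR_{\A}$ vanish outside bounded boxes and are locally in $\A$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem B]{RS}, \cite[Theorem B]{DS2}}]\label{terms}
Every function definable in $\RR_{\A}$ is given piecewise by finitely many terms built from the primitives, the field operations and roots. The same holds in $\RR_{\A,\exp}$ if $\exp$ and $\log$ are added. (Partial operations are extended by $0$.)
\end{fact}

Let $F$ be as in \eqref{mixed}. The coefficients of the polynomial $(y+iy')^\beta$ have total modulus $2^{|\beta|}$, so the real and imaginary parts of $F(x,y+iy')$ are again mixed series, as observed in \cite{PS}. We can therefore fix $\epsilon_F>0$ such that $F(x,z)$ is definable in $\RR_{\A}$, and holomorphic in $z$, for $x\in(0,\epsilon_F)^m$ and $z\in\CC^n$ with $|z|<\epsilon_F$.

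\begin{defn}
Let $\R$ be $\RR_{\A}$ or $\RR_{\A,\exp}$. A \textbf{definable family of analytic germs} is a definable function $f:X\times\RR^n\to\RR$ such that $f_u:=f(u,\cdot)$ is real analytic near $0$ for each $u\in X$. For $F\in\A_{m,n}$, let $X_F$ be the definable set of all $u\in X$ for which there are $a\in\RR$, $d\in(0,\epsilon_F)^m$ and $r>0$ with
\[
f_u(w)=aF(d,w/r)\qquad\text{for all $w$ near }0.
\]
\end{defn}

\begin{theorem}\label{local}
Let $\R$ be one of $\RR_{\an}$, $\RR_{\an^*}$, $\RR_{\G}$, $\RR_{\an,\exp}$ and $\RR_{\an^*,\exp}$. For every definable family of analytic germs, $X$ is covered by finitely many of the sets $X_F$.
\end{theorem}

Let us first see how this gives the continuations.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_u:U_u\to\RR$ be a definable family of real analytic functions. Apply Theorem \ref{local} to the germs $w\mapsto f_u(b+w)$, with parameters $u$ and $b\in U_u$, and choose $a$, $d$ and $r$ definably. We obtain a definable family of Euclidean balls $B_{u,b}\subseteq\CC^n$ centred at $b$ with $B_{u,b}\cap\RR^n\subseteq U_u$, and a definable family of holomorphic functions
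\[
z\mapsto aF(d,(z-b)/r)
\]
on $B_{u,b}$ that agree with $f_u$ on $B_{u,b}\cap\RR^n$. The intersection of two balls with real centres is convex, and it meets $\RR^n$ if it is nonempty. By the identity theorem, these functions glue to a holomorphic function on $\bigcup_bB_{u,b}$, which is definable uniformly in $u$.
\end{proof}

\section{Germs over elementary extensions}\label{germs}

In this section $\R$ is $\RR_{\A}$ or $\RR_{\A,\exp}$, and $\KK$ is a proper elementary extension of $\R$. A tuple in $\KK$ is \textbf{small} if its entries are positive infinitesimals. Germs in $\A$ can be evaluated at infinitesimal points, and identities between them persist there. A tuple is \textbf{independent} over $\KK_0\preceq\KK$ if it lies in the interior of every $\KK_0$-definable set containing it.

\begin{defn}
A \textbf{mixed germ} over $\KK$ is the germ at $0\in\KK^n$ of a function $w\mapsto aF(d,w/r)$, where $F\in\A_{m,n}$ for some $m$, $a\in\KK$, $r\in\KK^{>0}$ and $d\in\KK^m$ is small. We write $\C_n(\KK)$ for the set of mixed germs.
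\end{defn}

Mixed germs have Taylor series in $\KK[[w]]$. So does $f_u$, for a definable family of analytic germs $f$ and $u\in X(\KK)$, because each partial derivative at $0$ is a definable function of $u$.

\begin{rmk}\label{orders}
Consider a definable family of real functions $h_u$, and set $M_u(\epsilon):=\sup|h_u|$, taken over the points of norm at most $\epsilon$ in the domain. Suppose that each nonzero germ in the family satisfies $M_u(\epsilon)\sim c\epsilon^\alpha$, with $c>0$ and $\alpha$ in a fixed countable set. Then only finitely many $\alpha$ occur. Indeed, $2^\alpha=\lim_{\epsilon\to0}M_u(2\epsilon)/M_u(\epsilon)$ is a definable function of $u$, and countable definable sets are finite. (Compare Miller \cite{Mi}.)
\end{rmk}

\begin{lemma}\label{determinacy}
Let $f$ be a definable family of analytic germs and $u\in X(\KK)$. If $g\in\C_n(\KK)$ has the same Taylor series as $f_u$, then the germs $f_u$ and $g$ are equal.
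\end{lemma}

\begin{proof}
Write $g=aF(d,w/r)$. As $(u,a,d,r)$ ranges over real values, the differences $f_u(w)-aF(d,w/r)$ form a definable family of analytic germs. By Remark \ref{orders}, there is an $N$ such that each member whose derivatives of order at most $N$ vanish at $0$ is the zero germ. This first-order statement also holds in $\KK$.
\end{proof}

\begin{lemma}\label{closure}
\begin{enumerate}
\item The set $\C_n(\KK)$ is a $\KK$-algebra containing the coordinate functions.
\item If $F\in\A_{l,k}$ and $g_1,\dots,g_l,h_1,\dots,h_k\in\C_n(\KK)$, where $g(0)$ is small and $h(0)=0$, then $F(g,h)\in\C_n(\KK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=aF(d,w/r)$ with $a\neq0$. We have $F(x,x_0y)=F(x,0)+x_0H(x_0,x,y)$ for some $H\in\A_{m+1,n}$ that vanishes at $y=0$. For small $\delta$, this gives
\[
g=g(0)+a\delta\,H(\delta,d,w/(\delta r)).
\]
If $\delta$ is sufficiently small, then $|a|\delta$ is small and can be taken as a further parameter. Hence finitely many mixed germs can always be written as
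\begin{equation}\label{rescale}
g(0)+H(d,w/r),\qquad H(x,0)=0,
\end{equation}
with common $d$ and $r$. Part (1) follows; for sums, factor out a constant $a$ so large that the remaining constants are infinitesimal. For (2), apply \eqref{rescale} to the germs $g_i/g_i(0)$ and $h_j$. Then $g_i=g_i(0)(1+H_i(d,w/r))$ is a normal germ evaluated at $(g(0),d,w/r)$, and Fact \ref{basic}(2) applies.
\end{proof}

\begin{lemma}\label{generic}
Let $b\in\KK^n$ be independent over $\KK_0\preceq\KK$, and let $g$ be a $\KK_0$-definable function defined at $b$. Then $w\mapsto g(b+w)$ belongs to $\C_n(\KK)$.
\end{lemma}

\begin{proof}
By Fact \ref{terms} and independence, $g$ agrees near $b$ with a term over $\KK_0$. We argue by induction on terms. Note that a $\KK_0$-definable function taking a real value at $b$ is constant near $b$.

Sums and products are covered by Lemma \ref{closure}(1). Let $h$ be a term for which the lemma holds. Either $h$ vanishes near $b$, or $h(b+w)=h(b)(1+j(w))$ with $j\in\C_n(\KK)$ and $j(0)=0$. So the reciprocal, the roots and the logarithm of $h$ are handled by substituting $j$ into a convergent power series, using Lemma \ref{closure}(2). The same applies to $e^{h}=e^{h(b)}e^{h-h(b)}$.

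Finally, let $\varphi$ be a primitive of $\RR_{\A}$, and assume the lemma for $h_1,\dots,h_l$. If some $h_i(b)$ is infinite, then $\varphi(h)$ vanishes near $b$. Otherwise, let $p_i\in\RR$ be the standard part of $h_i(b)$. Each $h_i-p_i$ either vanishes near $b$ or is, up to sign, a mixed germ with small value at $b$. We conclude by Fact \ref{basic}(4) and Lemma \ref{closure}(2).
\end{proof}

The reduction to one variable rests on the observation that the Taylor series of $f(w)$ is a diagonal of the Taylor series of $f(t(b+w))$, for any $b$.

\begin{prop}\label{reduction}
Suppose that $f_u\in\C_1(\KK)$ for every definable family $f$ of analytic germs in one variable, every $\KK$ and every $u\in X(\KK)$. Then the conclusion of Theorem \ref{local} holds for $\R$.
\end{prop}

\begin{proof}
Let $f$ be a definable family of analytic germs in $n$ variables, let $\KK_0\succeq\R$ and let $u\in X(\KK_0)$. By compactness, it suffices to find $\KK\succeq\KK_0$ with $f_u\in\C_n(\KK)$. We take for $\KK$ the definable closure of $\KK_0$ and an $n$-tuple $b$ that is independent over $\KK_0$.

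The hypothesis, applied to the family $t\mapsto f_u(tb)$ with parameters $(u,b)$, gives
\[
f_u(tb)=a(b)F\big(d(b),t/r(b)\big)\qquad\text{for }|t|<\epsilon(b).
\]
Here $F\in\A_{m,1}$, the functions $a,d,r,\epsilon$ are $\KK_0$-definable, $d(b)$ is small and $r(b),\epsilon(b)>0$. By independence, the identity remains true with $b+w$ in place of $b$ for $w$ near $0$, and $\epsilon$ is continuous at $b$. By Lemmas \ref{generic} and \ref{closure}, the germ of $(w,t)\mapsto f_u(t(b+w))$ is therefore mixed, say
\[
f_u(t(b+w))=a'G(d',w/r',t/r'),\qquad G(x,y,s)=\sum_{\beta,k}G_{\beta,k}(x)y^\beta s^k.
\]
The Taylor coefficient of $w^\beta t^{|\beta|}$ on the left equals the Taylor coefficient of $w^\beta$ in $f_u(w)$. This is clear for real $u$ and $b$, so it holds in $\KK$. By \eqref{mixed}, the series $D(x,y):=\sum_\beta G_{\beta,|\beta|}(x)y^\beta$ is mixed. Thus $f_u$ has the same Taylor series as the mixed germ $a'D(d',w/(r')^2)$, and Lemma \ref{determinacy} applies.
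\end{proof}

\section{Convergent series and the exponential}\label{convergent}

We now study germs in one variable; $\A$ is still any of the three classes. Let $\KK$ be a proper elementary extension of $\RR_{\A}$, and let $\HH$ be the field of germs at $0^+$ of functions $\KK\to\KK$ definable in the language of $\RR_{\A}$. It is the elementary extension of $\KK$ generated by the germ $t$ of the identity, and $0<t<\KK^{>0}$. We say that a germ $g$ at $0^+$ has \textbf{Taylor series} $\sum c_kt^k\in\KK[[t]]$ if, for every $N\in\NN$, the germ $|g-\sum_{k<N}c_kt^k|/t^N$ is bounded by an element of $\KK$.

We begin with a Puiseux theorem with parameters. Related descriptions of germs without parameters are given in \cite{DS1,DS2,RSS}.

\begin{prop}\label{puiseux}
Every nonzero $g\in\HH$ can be written as
\begin{equation}\label{puiseux_eq}
g=at^\beta F(d,s),\qquad s=(t/r)^{1/q},
\end{equation}
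where $a\in\KK^\times$, $\beta\in\Lambda$, $r\in\KK^{>0}$, $q\ge1$ is an integer, $d$ is small, and $F\in\A_{m+1}$ satisfies $F(x,0)=1$.
\end{prop}

By Fact \ref{basic}(2), we may replace $q$ in \eqref{puiseux_eq} by any multiple of $q$. We may also replace $r$ by any sufficiently small $r'>0$, taking $(r'/r)^{1/q}$ as a new parameter. In particular, finitely many such expressions can be written with common $d$, $r$ and $q$.

\begin{lemma}\label{leading}
Let $F\in\A_{m+1}$, let $d$ be small and let $s=(t/r)^{1/q}$. If $F_\alpha(d)=0$ for all $\alpha$, then $F(d,s)=0$. Otherwise, if $\alpha$ is least with $F_\alpha(d)\ne0$, then
\[
F(d,s)=F_\alpha(d)s^\alpha\,U\big(d',(t/r')^{1/q}\big)
\]
for some small $d'$, some $r'>0$ and some germ $U$ of the class $\A$ with $U(x,0)=1$.
\end{lemma}

\begin{proof}
By Fact \ref{basic}(3) and Remark \ref{orders}, the nonzero germs $F(x,\cdot)$ with $x$ real have only finitely many leading exponents $\alpha_1,\dots,\alpha_k$. So $F_{\alpha_1}(x)=\dots=F_{\alpha_k}(x)=0$ implies that $F(x,\cdot)$ is the zero germ. This implication holds in $\KK$ as well, which proves the first assertion.

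For the second, the first assertion applied to $F_{<\alpha}$ gives $F(d,s)=s^\alpha(F_\alpha(d)+s^\gamma H(d,s))$. Substitute $s=\delta s'$, where $\delta$ is so small that $\delta^\gamma/|F_\alpha(d)|$ is infinitesimal, and take this quotient and $\delta$ as new parameters.
\end{proof}

\begin{proof}[Proof of Proposition \ref{puiseux}]
Let $\mathcal P$ consist of $0$ and all germs of the form \eqref{puiseux_eq}. It contains $\KK$ and $t$, so by Fact \ref{terms} it suffices to show that $\mathcal P$ is closed under the operations listed there.

Closure under products, reciprocals and roots follows from Fact \ref{basic}(2). For the sum of two germs with exponents $\beta\le\beta'$, choose $q$ with $q(\beta'-\beta)\in\mathbb A$, and factor out $t^\beta$ and a large constant. What remains has the form $F(d,s)$ with $F$ in the class $\A$, and Lemma \ref{leading} applies.

Let $\varphi$ be a primitive and $g_1,\dots,g_l\in\mathcal P$. We may assume that each $g_i$ has a standard part $p_i\in\RR$. If $|g_i-p_i|$ is nonzero, write it in the form \eqref{puiseux_eq}. Then $a>0$, and either $\beta>0$, or $\beta=0$ and $a$ is infinitesimal. After changing $q$ and $r$, we have in both cases
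\[
|g_i-p_i|=(ar^\beta)\,s^{q\beta}F(d,s),\qquad\text{with $ar^\beta$ small and }q\beta\in\mathbb A.
\]
This is a normal germ evaluated at $s$ and small parameters. By Fact \ref{basic}(4) and (2), $\varphi(g)$ has the form $F(d,s)$, and Lemma \ref{leading} applies again.
\end{proof}

\begin{lemma}\label{taylor}
Let $g$ be as in \eqref{puiseux_eq}, and assume that $g$ has a Taylor series. If $\A=\G$, assume also that $F\in\G_{m,1}$. Then $g$ is the restriction to $t>0$ of a germ in $\C_1(\KK)$.
\end{lemma}

\begin{proof}
Since $g\sim at^\beta$, we have $\beta\in\NN$, and $F(d,s)$ has a Taylor series. Under our assumptions, $G(x,y):=\sum_{k\in\NN}F_{qk}(x)y^k$ is a mixed series. So $F(d,s)-G(d,t/r)$ also has a Taylor series. The expansion of $F(x,s)-G(x,s^q)$ contains no exponent in $q\NN$. By Lemma \ref{leading}, the difference $F(d,s)-G(d,t/r)$ is therefore either zero or asymptotic to $ct^\gamma$ with $c\neq0$ and $\gamma\notin\NN$. The latter is impossible, so $g=at^\beta G(d,t/r)$.
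\end{proof}

Next, we show that the exponential contributes no new Taylor series. Assume that $\KK\succ\RR_{\A,\exp}$, and let $\HH_{\exp}\supseteq\HH$ be the field of germs at $0^+$ definable in this larger language. Let $v$ be the valuation on $\HH_{\exp}$ whose ring is the convex hull of $\KK$. This ring is $T$-convex for $T:=\operatorname{Th}(\RR_{\A})$, and its residue field is $\KK$, since bounded definable germs have limits. Below, $E\langle\cdot\rangle$ denotes definable closure in the sense of $T$, and $\operatorname{rk}$ is the associated rank.

\begin{fact}\label{valuation}
Let $\HH\subseteq E\subseteq E'\subseteq\HH_{\exp}$, where $E$ and $E'$ are definably closed in the sense of $T$.
\begin{enumerate}
\item (Wilkie inequality \cite[Section 5]{vdD}.) If $\operatorname{rk}(E'|E)$ is finite, then the $\Lambda$-vector space $v(E'^\times)/v(E^\times)$ has dimension at most $\operatorname{rk}(E'|E)$.
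\item (Valuation property \cite[Section 9]{DS2}.) If $E'=E\langle f\rangle$ and $v(E'^\times)\ne v(E^\times)$, then $v(f-g)\notin v(E^\times)$ for some $g\in E$.
\end{enumerate}
\end{fact}

\begin{prop}\label{noexp}
If $f\in\HH_{\exp}$ has a Taylor series, then some $g\in\HH$ has the same Taylor series.
\end{prop}

\begin{proof}
We first generate $\HH_{\exp}$ by monomials, as in van den Dries, Macintyre and Marker \cite{DMM}. By Proposition \ref{puiseux}, $v(\HH^\times)=\Lambda v(t)$. Call a set $\mathfrak M$ of positive elements of $\HH_{\exp}$ \emph{good} if their values are $\Lambda$-linearly independent modulo $\Lambda v(t)$, and $\HH\langle\mathfrak M\rangle$ contains $\log t$ and $\log\mathfrak m$ for all $\mathfrak m\in\mathfrak M$. The set of iterated logarithms of $1/t$ is good. By Zorn's lemma there is a maximal good set $\mathfrak M$; put $E:=\HH\langle\mathfrak M\rangle$.

By Fact \ref{valuation}(1), $v(E^\times)$ is spanned by $v(t)$ and $v(\mathfrak M)$. So each positive element of $E$ is the product of a constant from $\KK$, finitely many $\Lambda$-powers of elements of $\mathfrak M\cup\{t\}$, and some $1+\epsilon$ with $\epsilon\in E$ and $v(\epsilon)>0$. The restricted logarithm is definable in $\RR_{\A}$, so $E$ is closed under $\log$.

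Let $h\in E$. By maximality, $v(e^h)\in v(E^\times)$, so $e^h=h'(1+\epsilon)$ with $h'\in E^{>0}$ and $v(\epsilon)>0$. Then $h-\log h'\in E$ is infinitesimal, and hence $e^h=h'e^{h-\log h'}\in E$. Thus $E$ is also closed under $\exp$, and $E=\HH_{\exp}$ by Fact \ref{terms}.

We may assume that $f\notin\HH$. Choose distinct $\mathfrak m_1,\dots,\mathfrak m_k\in\mathfrak M$ with $f\in E':=\HH\langle\mathfrak m_1,\dots,\mathfrak m_k\rangle$. Then $\operatorname{rk}(E'|\HH\langle f\rangle)\le k-1$, while $v(E'^\times)/v(\HH^\times)$ has dimension $k$. By Fact \ref{valuation}(1), $\HH\langle f\rangle$ has a larger value group than $\HH$. By Fact \ref{valuation}(2), there is $g\in\HH$ with $v(f-g)\notin v(\HH^\times)$.

Let $P_N\in\HH$ be the Taylor polynomial of $f$ of degree less than $N$, so that $v(f-P_N)\ge Nv(t)$. If $v(f-g)<Nv(t)$, then $v(f-g)=v(P_N-g)\in v(\HH^\times)$, a contradiction. So $v(f-g)\ge Nv(t)$ for all $N$, and $g$ has the same Taylor series as $f$.
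\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $\A=\mathbf{an}$ and $\A=\mathbf{an}^*$]
Let $f$ be a definable family of analytic germs in one variable, and let $u\in X(\KK)$. Taylor's formula transfers to $\KK$, so the germ of $f_u$ at $0^+$ has a Taylor series. Some $g\in\HH$ has the same series: this is trivial if $\R=\RR_{\A}$, and it is Proposition \ref{noexp} if $\R=\RR_{\A,\exp}$. By Proposition \ref{puiseux} and Lemma \ref{taylor}, $g$ extends to a mixed germ. So $f_u\in\C_1(\KK)$ by Lemma \ref{determinacy}, and Proposition \ref{reduction} completes the proof.
\end{proof}

\section{Multisummable series}\label{multi}

We recall the class $\G$ from \cite{DS2}, working as in \cite{PS} on the Riemann surface $\LL$ of the logarithm. Let $\tau=(K,R,\lambda,\phi)$, where $K\subseteq[0,\infty)^m$ is finite and nonempty, $R\in(0,\infty)^m$, $\lambda>1$ and $\phi\in(\pi/2,\pi)$. For $z\in\LL^m$, write $k\cdot|\arg z|:=\sum_ik_i|\arg z_i|$ and $|z|^k:=\prod_i|z_i|^{k_i}$. Among the points with $|z_i|<R_i$ for all $i$, let $S(\tau)$ be the set of those with $k\cdot|\arg z|<\phi$ for all $k\in K$. For $p\in\NN$, let $S_p(\tau)$ be the set of those such that, for each $k\in K$,
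\[
k\cdot|\arg z|<\phi\qquad\text{or}\qquad |z|^k<\frac{R^k}{p+1}.
\]
The space $\G_\tau$ consists of the sums $f=\sum_pf_p$ on $S(\tau)$, where $f_p$ is holomorphic on $S_p(\tau)$, is given near the origin by a convergent power series, and $\sum_p\lambda^p\sup|f_p|<\infty$. The infimum of these last sums is $\|f\|_\tau$. The ring $\G_m$ consists of the real germs defined by elements of the spaces $\G_\tau$, and $\G_{m,n}$ is defined by \eqref{mixed}.

A germ in $\G_{m+1}$ usually diverges in its last variable. The main point of this section is that convergence on an open set of parameters turns the last variable into a standard one, after rescaling by a monomial. We write $x^{\one}:=x_1\cdots x_m$, and we call a germ at $0^+$ \textbf{convergent} if it is the sum of a convergent power series.

\begin{prop}\label{key}
Let $m\ge1$ and $F\in\G_{m+1}$. Suppose that for every $\epsilon>0$, the set of $x\in(0,\epsilon)^m$ for which $F(x,\cdot)$ is convergent has nonempty interior. Then there are $N\in\NN$ and $G\in\G_{m,1}$ such that
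\[
F\big(x,(x^{\one})^Ny\big)=G(x,y)\qquad\text{for all sufficiently small positive $x_1,\dots,x_m,y$}.
\]
\end{prop}

Before proving it, we complete the proof of Theorem \ref{local}. We need the rectilinearization theorem of Rolin and Servi, combined with their monomialization theorem applied to the components of the charts.

\begin{fact}[\cite{RS}]\label{recti}
Let $Z\subseteq(0,1)^m$ be definable in $\RR_{\A}$. For some neighbourhood $W$ of $0$, the set $Z\cap W$ is a finite union of sets $\rho((0,1)^l)$. Here $\rho$ is injective on $(0,1)^l$, and each component of $\rho$ is the product of a monomial and a positive continuous definable function on $[0,1]^l$ that is locally in $\A$.
\end{fact}

\begin{lemma}\label{uniformize}
Let $d$ be a small tuple in $\KK\succ\RR_{\A}$. Then $d=\rho(e)$, where $e$ is small and independent over $\RR$ in the sense of $\RR_{\A}$, and the components of $\rho$ are normal germs vanishing at $0$.
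\end{lemma}

\begin{proof}
Apply Fact \ref{recti} to a definable set $Z$ of least dimension containing $d$. This gives $d=\rho(e')$ with $e'\in(0,1)^l$ and $l\le\dim Z$. As $d$ has rank $\dim Z$ over $\RR$ and is definable from $e'$, the tuple $e'$ is independent. Let $p\in[0,1]^l$ be its standard part, put $e_i:=|e'_i-p_i|>0$, and recentre $\rho$ at $p$. The components of $\rho$ become normal germs, and they vanish at $0$ because $d$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $\RR_{\G}$]
Let $f$ be a definable family of analytic germs in one variable, and let $u\in X(\KK)$. By Proposition \ref{reduction} and Lemma \ref{determinacy}, it suffices to show that the germ $g\in\HH$ of $f_u$ at $0^+$ extends to a mixed germ. We may assume that $g\neq0$, and write $g=at^\beta F(d,(t/r)^{1/q})$ as in \eqref{puiseux_eq}, with $m\ge1$. Then $\beta\in\NN$. By Lemma \ref{uniformize} and Fact \ref{basic}(2), we may assume that $d$ is independent over $\RR$.

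For sufficiently small real $\epsilon>0$, let $Z_\epsilon$ be the set of $x\in(0,\epsilon)^m$ such that the germ $a't^\beta F(x,(t/r')^{1/q})$ at $0^+$ equals that of $f_{u'}$, for some real $a'\neq0$, $r'>0$ and $u'\in X$. This set is definable in $\RR_{\G}$ and $d\in Z_\epsilon(\KK)$, so it has nonempty interior. For $x\in Z_\epsilon$, the germ $F(x,s)=f_{u'}(r's^q)/(a'(r's^q)^\beta)$ is meromorphic and bounded, hence convergent.

Proposition \ref{key} now gives $g=at^\beta G(d,(t/r'')^{1/q})$, where $G\in\G_{m,1}$, $G(x,0)=1$ and $r'':=r(d^{\one})^{Nq}$. We conclude by Lemma \ref{taylor}.
\end{proof}

The proof of Proposition \ref{key} uses a quantitative form of the classical argument of Bernstein and Siciak on separately analytic functions \cite{Si}.

\begin{lemma}\label{propagation}
There is $c\in(0,1)$ with the following property. Let $\Phi(\xi,t)$ be continuous, holomorphic in $\xi$ and bounded by $1$, for $\xi\in\CC^m$ with all $|\xi_i|<8$ and $t\in(0,1)$. Suppose that for each $\xi\in[-1,1]^m$, the function $\Phi(\xi,\cdot)$ extends holomorphically to the unit disc, with bound $1$. Then, whenever all $|\xi_i|\le2$, it extends holomorphically from $(0,c)$ to the disc $|t|<c$, with bound $4^m$.
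\end{lemma}

\begin{proof}
Expand $\Phi(\xi,t)=\sum_{\nu\in\NN^m}a_\nu(t)\prod_iT_{\nu_i}(\xi_i)$ in Chebyshev polynomials. The coefficients are integrals over $[-1,1]^m$, and the extensions are jointly continuous by Vitali's theorem. So each $a_\nu$ is holomorphic on the unit disc and bounded there by $2^m$.

For $t\in(0,1)$, substitute $\xi_i=(\zeta_i+\zeta_i^{-1})/2$ with $1/14\le|\zeta_i|\le14$. Cauchy's estimates give $|a_\nu(t)|\le2^m14^{-|\nu|}$. By the two-constants theorem,
\[
|a_\nu(t)|\le2^m14^{-\omega(t)|\nu|}\qquad\text{for }|t|<1,
\]
where $\omega$ is the harmonic measure of the slit $[0,1)$ in the slit disc, set equal to $1$ on the slit. Since $\omega(t)\to1$ as $t\to0$, we can choose $c$ such that $14^{\omega(t)}\ge10$ for $|t|<c$. Finally, $|T_j(\xi_i)|\le5^j$ for $|\xi_i|\le2$. Hence the series converges uniformly in $|t|<c$, with bound $2^m\sum_\nu2^{-|\nu|}=4^m$.
\end{proof}

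\begin{proof}[Proof of Proposition \ref{key}]
Write $F=\sum_pf_p\in\G_\tau$, with $\tau=(K,R,\lambda,\phi)$. By scaling, we may assume that $R=(1,\dots,1)$. We may also assume that $K$ contains the unit vectors, since adding them only shrinks the domains. Let $K'$ be the projection of $K$ to the first $m$ coordinates, and set $\tau':=(K',(1,\dots,1),\lambda,\phi)$ and
\[
M:=\max\{1/k_{m+1}:k\in K,\ k_{m+1}>0\}.
\]
Below, $C$ denotes various constants independent of $n$, $p$ and $x$.

\emph{Step 1: the coefficients.} The set $S_p(\tau)$ contains all $(x,t)$ with $x\in S_p(\tau')$ and either $t\in(0,1)$ or $|t|<(p+1)^{-M}$. On the connected set given by the second condition, $f_p$ is bounded, and it is $2\pi$-periodic in $\arg t$ because this is so near the origin. Hence $f_p=\sum_nf_{p,n}(x)t^n$ there. The functions $f_{p,n}$ are holomorphic on $S_p(\tau')$, are given near the origin by convergent power series, and satisfy
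\begin{equation}\label{cauchy}
|f_{p,n}|\le C\lambda^{-p}(p+1)^{Mn}.
\end{equation}
For $t\in(0,1)$ and each $L$, we have $|f_p-\sum_{n<L}f_{p,n}t^n|\le C_L\lambda^{-p}((p+1)^Mt)^L$, as one sees by treating $(p+1)^Mt\le1/2$ and $(p+1)^Mt>1/2$ separately. Summing over $p$, we find that $F_n:=\sum_pf_{p,n}$ is the $n$th Taylor coefficient of $F(x,\cdot)$ at $0^+$, for all $x\in S(\tau')$.

\emph{Step 2: a polynomial bound for the radius of convergence.} Fix $\phi'\in(\pi/2,\phi)$, and let $S'$ be the set of $x\in\LL^m$ with $|x_i|<1/e$ for all $i$ and $k\cdot|\arg x|<\phi'$ for all $k\in K'$. We claim that, for some $N\in\NN$, the germ $F(x,\cdot)$ is convergent and
\begin{equation}\label{radius}
|F_n(x)|\le C^{n+1}|x^{\one}|^{-Nn}\qquad\text{for all $x\in S'$ and }n\in\NN.
\end{equation}

We use the coordinates $\xi=\log x$, in which $S'$ is convex and has bounded imaginary part. By hypothesis, some real cube in $S'$ is covered by the closed sets $\{\xi:|F_n|\le j^{n+1}\text{ for all }n\}$, $j\in\NN$, and $F(x,\cdot)$ is convergent on this cube. By Baire's theorem, there is a real cube $\xi^0+[-\eta,\eta]^m\subseteq S'$ on which $F(x,\cdot)$ extends to a fixed disc $|t|<r_0<1$ with a fixed bound $B\ge\sup|F|$. Decrease $\eta$ so that the polydisc of radius $8\eta$ around any point of $S'$ lies in $S(\tau')$.

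Given $\xi\in S'$, divide the segment from $\xi^0$ to $\xi$ by points $\xi^0,\xi^1,\dots,\xi^j=\xi$ at successive distances at most $\eta$, where $j\le C(1+\log(1/|x^{\one}|))$. The cube $\xi^{i+1}+[-\eta,\eta]^m$ lies in the closed polydisc of radius $2\eta$ around $\xi^i$. Applying Lemma \ref{propagation} $j$ times, after translating and scaling, we find that $F(x,\cdot)$ extends to $|t|<c^jr_0$ with bound $4^{mj}B$. Cauchy's estimates give $|F_n(x)|\le(C|x^{\one}|^{-N'})^{n+1}$ for some $N'\in\NN$. Since $F_0$ is bounded, \eqref{radius} follows with $N=2N'$.

\emph{Step 3: regrouping the sum.} It remains to turn \eqref{radius} into a bound for one of the norms defining $\G_m$. For this we give up a little of the order of summability. Choose $\theta\in(0,1)$ with $\theta\phi'>\pi/2$, and set
\[
\sigma:=\big(\theta K',(1/e,\dots,1/e),2,\theta\phi'\big).
\]
Then $S(\sigma)=S'$. Let $P_j$ be the largest $p\in\NN$ with $(p+1)^\theta\le j+1$. Directly from the definitions, $S_j(\sigma)\subseteq S_p(\tau')$ for $p\le P_j$. So we can write $F_n=\sum_{j\ge n}g_{n,j}$, where the functions
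\[
g_{n,n}:=\sum_{p\le P_n}f_{p,n},\qquad g_{n,j}:=\sum_{P_{j-1}<p\le P_j}f_{p,n}\quad(j>n)
\]
are holomorphic on $S_n(\sigma)$ and $S_j(\sigma)$, respectively.

If $j>n$ and $p>P_{j-1}$, then $n<j<(p+1)^\theta$. Hence \eqref{cauchy} gives
\begin{equation}\label{tail}
\sum_{j>n}2^j\sup_{S_j(\sigma)}|g_{n,j}|\le C\sum_p\lambda^{-p}\big(2(p+1)^M\big)^{(p+1)^\theta}\le C,
\end{equation}
where the series converges because $\theta<1$.

We now estimate $g_{n,n}$. On $S'$, \eqref{radius} and \eqref{tail} give $|g_{n,n}|\le C^{n+1}|x^{\one}|^{-Nn}$. Let $x\in S_n(\sigma)\setminus S'$. Then $|x|^k<(n+1)^{-1/\theta}$ for some $k\in K'$, so $|x^{\one}|^\kappa<(n+1)^{-1/\theta}$, where $\kappa$ is the largest entry of an element of $K'$. By \eqref{cauchy},
\[
|g_{n,n}(x)|\le C(P_n+1)^{Mn}\le C(n+1)^{Mn/\theta}\le C|x^{\one}|^{-\kappa Mn}.
\]
Increase $N$ so that $N\ge\kappa M$. Then $|(x^{\one})^{Nn}g_{n,n}|\le C^{n+1}$ on all of $S_n(\sigma)$. Together with \eqref{tail}, this gives
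\[
\big\|(x^{\one})^{Nn}F_n\big\|_\sigma\le C^{n+1}.
\]
Thus $G(x,y):=\sum_n(x^{\one})^{Nn}F_n(x)y^n$ is a mixed series. For each small real $x$, Step 2 shows that $G(x,y)=F(x,(x^{\one})^Ny)$ for $y$ near $0^+$. Both sides are analytic on an interval $0<y<\epsilon$ that does not depend on $x$, so they agree on this interval.
\end{proof}

\section{Optimality: the structure \texorpdfstring{$\RR_{\G,\exp}$}{RG,exp}}\label{optimal}

In Section \ref{multi}, the set of parameters at which a series converges had nonempty interior. With $\exp$ available, a multisummable series may converge only along a curve such as $\eta=e^{-u}$. The function $\Theta$ arises in this way from Euler's function
\[
\mathcal E(z):=\int_0^\infty\frac{e^{-\sigma}}{1+z\sigma}\,d\sigma,\qquad z\in\CC\setminus(-\infty,0).
\]
This is the Borel sum of $\sum(-1)^kk!\,z^k$, which is $1$-summable in every direction $\vartheta\in(-\pi,\pi)$. By Tougeron's characterization of summable series \cite[Proposition 2.9]{To}, the real and imaginary parts of $t\mapsto\mathcal E(e^{i\vartheta}t)$ belong to $\G_1$ for each such $\vartheta$.

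\begin{lemma}\label{euler}
For no integer $q\geq 1$ is $\sum_kk!\,s^{qk}$ the Taylor series of a germ in $\G_1$.
\end{lemma}

\begin{proof}
Suppose that $\Psi\in\G_\tau$ defines such a germ. For small $\theta>0$, the functions $\Psi(e^{\pm i\theta}s)$ belong to some $\G_{\tau'}$, obtained by slightly decreasing $\phi$. So the real and imaginary parts of $\Psi(e^{i\theta}s)$ belong to $\G_1$. The same holds for $\mathcal E(-e^{iq\theta}s^q)$, which has the same Taylor series. By quasianalyticity, the two germs are equal. Hence $\Psi(z)=\mathcal E(-z^q)$ for small $z$ with small positive argument.

Now let $z$ tend to a small real $s>0$. The imaginary part of $\Psi(z)$ tends to $0$. That of $\mathcal E(-z^q)$ tends to $\pi s^{-q}e^{-1/s^q}\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(1)]
The restriction of $\mathcal E$ to $[0,\infty)$ is definable in $\RR_{\G,\exp}$. Indeed, its germ at $0^+$ lies in $\G_1$, it is analytic on $(0,\infty)$, and $\mathcal E(1/y)=ye^y(A(y)-\log y)$ for an entire function $A$. Writing $\int_0^1=\int_0^\infty-\int_1^\infty$, we get, for $u\ne0$,
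\[
\Theta(u,t)=\frac1{u^2}\,\mathcal E\Big(\frac{t^2}{u^2}\Big)-\frac{e^{-u^2}}{u^2(1+t^2)}\,\mathcal E\Big(\frac{t^2}{u^2(1+t^2)}\Big).
\]
So $\Theta$ is definable, by continuity at $u=0$.

Suppose that $\widetilde\Theta$ is a definable holomorphic continuation of $\Theta$. Then $h_u(t):=\widetilde\Theta(\sqrt u,i\sqrt t)$, for $u>0$, is a definable family of germs at $0^+$, and
\[
h_u(t)=\int_0^1\frac{e^{-u\sigma}}{1-t\sigma}\,d\sigma=\sum_{k\ge0}c_k(u,e^{-u})t^k,\qquad c_k(u,\eta):=\frac{k!}{u^{k+1}}\Big(1-\eta\sum_{j\le k}\frac{u^j}{j!}\Big).
\]
Take $\KK\succ\RR_{\G,\exp}$, an infinite $u\in\KK^{>0}$ and $\eta:=e^{-u}$. By Propositions \ref{noexp} and \ref{puiseux}, some germ $at^\beta F(d,(t/r)^{1/q})$ as in \eqref{puiseux_eq}, with $r$ small, has Taylor series $\sum c_k(u,\eta)t^k$. Then $\beta=0$ and $a=c_0(u,\eta)$. Comparing the other coefficients, we get
\begin{equation}\label{system}
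F_j(d)=0\quad\text{if }q\nmid j,\qquad c_0(u,\eta)F_{qk}(d)=r^kc_k(u,\eta)\quad\text{for all }k.
\end{equation}

These equations do not involve $\exp$. By Lemma \ref{uniformize}, we can write $(d,r,1/u,\eta)=\rho(e)$, where $\rho$ has normal components and $e\in\KK^l$ is small and independent in the sense of $\RR_{\G}$. After substitution of $\rho$, each equation in \eqref{system} becomes an equation between two real analytic functions definable in $\RR_{\G}$ on a box $(0,\epsilon)^l$. The box can be chosen independently of $j$ and $k$, because the $F_j$ are analytic on a common box. Each equation holds at $e$, hence on an open set, hence on the whole box.

Along the diagonal of this box, $1/u$ and $\eta$ are asymptotic to constant multiples of positive powers of the variable. So there are \emph{real} $d$, $r$, $u$ and $\eta$ that satisfy all of \eqref{system} and have $\eta\ne e^{-u}$. For these values, the germ $c_0(u,\eta)F(d,r^{-1/q}s)$ belongs to $\G_1$ and has Taylor series $\sum_kc_k(u,\eta)s^{qk}$. But
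\[
c_k(u,\eta)=\eta e^u\,c_k(u,e^{-u})+(1-\eta e^u)\frac{k!}{u^{k+1}},
\]
and $\sum_kc_k(u,e^{-u})s^{qk}$ converges. Subtracting a multiple of this series and rescaling, we obtain a germ in $\G_1$ with Taylor series $\sum_kk!\,s^{qk}$. This contradicts Lemma \ref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(2)]
Consider the family of germs $w\mapsto f(b+w)$, with $b\in X:=U$. By Lemma \ref{generic}, every point of $U(\KK)$ that is independent over $\RR$ lies in some $X_F(\KK)$. By compactness, finitely many sets $X_F$ cover $U$ outside a definable set of dimension less than $n$. Let $Y$ be the closure of this set in $U$. If $n=1$, then $Y$ is finite, and each of its points lies in some $X_F$ because $f$ is analytic there; so we may replace $Y$ by $\emptyset$. The gluing argument in the proof of Theorem \ref{main} now applies on $U\setminus Y$.
\end{proof}

\end{document}
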